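\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}{Open question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Coloring $\E^n$ without a computer]{Upper bounds on the chromatic number of $\E^n$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi(\E^n)$ be the chromatic number of the unit distance graph on Euclidean $n$-space. Arman, Bondarenko, Prymak and Radchenko proved by computer that $\chi(\E^5)\le140$, $\chi(\E^7)\le1372$ and $\chi(\E^9)\le17253$. We give a short proof by hand. In dimension five, the essential case, it comes down to testing one inequality on three vectors. We also recover the other two main theorems of their paper, and extend the bound $\chi(\E^n)\le3^n$ to all $n\le49$ without using the tables of laminated lattices.
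\end{abstract}

\maketitle

\section{Introduction}

A coloring of $\E^n$ is proper if points at distance one always have different colors, and $\chi(\E^n)$ is the minimum number of colors in a proper coloring. Finding $\chi(\E^2)$ is the Hadwiger--Nelson problem. For large $n$, Larman and Rogers~\cite{LR} proved $\chi(\E^n)\le(3+o(1))^n$, and the base was recently lowered to $3\sqrt3/2$ by Hoffman~\cite{Hoffman} and Davies~\cite{Davies}.

In low dimensions the best upper bounds come from coloring the Voronoi cells of a lattice. Coulson~\cite{Coulson} and Radoi\v ci\'c and T\'oth~\cite{RT} obtained $\chi(\E^3)\le15$ in this way. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} found colorings of $\E^5$, $\E^7$ and $\E^9$ with $140$, $1372$ and $17253$ colors. To verify them, a computer finds all cells that are too close to a given cell and tests them against a sublattice. Ivanov and Glushkova~\cite{IG} lowered the three numbers to $132$, $1029$ and $7203$, again by computer. Their certificate for $n=5$ involves the $720$ vertices of a cell and $19$ pairs of projections onto it. They also proved by hand a product rule, which gives $9604$ colors for $n=9$ and applies equally to $n=7$. For $n=5$ the same product needs $196$ colors, and we know of no earlier proof by hand that reaches $140$.

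Our main purpose is a short proof of the following statement, which contains \cite[Theorem~1]{ABPR}.

\begin{theorem}\label{thm:main}
$\chi(\E^5)\le140$, $\chi(\E^7)\le1372$ and $\chi(\E^9)\le9604<17253$.
\end{theorem}

For $n=5$ we use the coloring discovered in~\cite{ABPR}; what is new is the verification. In suitable coordinates the sublattice is a slightly deformed copy of $D_5$, so only its roots can be too short. The short ones are of three types, and for each type the two cells are far enough apart along the line joining their centers. For $n=7,9$ we use the product coloring of~\cite{IG}, with a single half-space in place of their computation of the distance between cells.

The next bound was proved in~\cite{ABPR} for $n\le38$ and $n=48,49$, mostly by estimating covering radii of laminated lattices one dimension at a time from the data in~\cite[Ch.~6]{CS}. We obtain it by applying one rounding lemma twice.

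\begin{theorem}\label{thm:3n}
$\chi(\E^n)\le3^n$ for all $n\le49$.
\end{theorem}

The remaining result of~\cite{ABPR} comes out of the proof of Theorem~\ref{thm:main}, by essentially its original argument.

\begin{theorem}\label{thm:even}
$\chi(\E^n)\le7^{n/2}$ for $n\in\{2,4,6,8,24\}$.
\end{theorem}

The proofs use no result of~\cite{ABPR} or~\cite{IG}. They quote only two classical facts on particular lattices, labeled (F1) and (F2) below, and the case $n=5$ of Theorem~\ref{thm:main} needs neither.

Section~\ref{sec:prel} sets up the coloring criterion. We prove Theorem~\ref{thm:main} in Section~\ref{sec:579} and the other two theorems in Section~\ref{sec:ratio}, and end with two questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices}
We write $\ip xy$ for the inner product and $|x|$ for the length. A lattice $\Lambda$ is always considered inside its linear span. Its Voronoi cell $V$ consists of the points of the span for which $0$ is a nearest lattice point. This is a convex polytope with $V=-V$ whose translates by $\Lambda$ tile the span, and
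\begin{equation}\label{eq:vor}
2\ip tz\le|z|^2\qquad(t\in V,\ z\in\Lambda).
\end{equation}
The covering radius is $R(\Lambda)=\max_{t\in V}|t|$, and $\lambda(\Lambda)$ is the least length of a nonzero vector of $\Lambda$. The covering-packing ratio is $2R(\Lambda)/\lambda(\Lambda)$.

A lattice is \emph{Eisenstein} if it is preserved by a linear isometry $\omega$ with $\omega^2+\omega+1=0$. Then $|z+\omega z|=|z|$, so $\ip{\omega z}z=-|z|^2/2$. We use the following examples, see \cite[pp.~110, 119, 121, 127, 161]{CS}.

\begin{itemize}
\item[(F1)] The lattices $A_2$, $D_4$, $E_6^*$, $E_8$ and the Leech lattice $\Lambda_{24}$ are Eisenstein. The covering-packing ratio is $2/\sqrt3$ for $A_2$ and $\sqrt2$ for the other four.
\end{itemize}

\subsection{Sublattice colorings}
The following is a form of the criterion used in~\cite{Coulson,ABPR}.

\begin{proposition}\label{prop:crit}
Let $\Lambda$ be a lattice of rank $n$ with Voronoi cell $V$, let $\Lambda'$ be a sublattice of finite index, and let $d\ge2R(\Lambda)$. Suppose that for each nonzero $v\in\Lambda'$ there is $u\ne0$ such that
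\begin{equation}\label{eq:sep}
\ip{v-2t}u\ge d|u|\qquad\text{for all }t\in V.
\end{equation}
Then $\chi(\E^n)\le|\Lambda/\Lambda'|$.
\end{proposition}

\begin{proof}
Fix a vector $w$ parallel to no facet of $V$. For each point $x$ there is a unique $p(x)\in\Lambda$ such that $x+\varepsilon w$ is interior to $p(x)+V$ for all small $\varepsilon>0$. Give $x$ the color $p(x)+\Lambda'$.

Let $x$ and $y$ have the same color. As $V$ is convex and symmetric, $y-x=v-2t$ with $v=p(y)-p(x)\in\Lambda'$ and $t$ interior to $V$. If $v=0$, then $|y-x|<2R(\Lambda)\le d$. If $v\ne0$, then \eqref{eq:sep} is strict at the interior point $t$, so $|y-x|>d$. Hence no color contains the distance $d$, and we rescale.
\end{proof}

The next proposition and the first half of the one after it are due to~\cite{ABPR}. The second half is the product coloring of~\cite{IG}.

\begin{proposition}\label{prop:3n}
If some lattice $\Lambda$ of rank $n$ has $R(\Lambda)\le\lambda(\Lambda)$, then $\chi(\E^n)\le3^n$.
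\end{proposition}

\begin{proof}
Take $\Lambda'=3\Lambda$ and $d=2\lambda(\Lambda)$. For $v=3z$ take $u=z$. By \eqref{eq:vor}, $\ip{v-2t}z\ge2|z|^2\ge d|z|$.
\end{proof}

\begin{proposition}\label{prop:eis}
If some Eisenstein lattice $L$ of rank $2m$ has covering-packing ratio at most $\sqrt2$, then $\chi(\E^{2m})\le7^m$ and $\chi(\E^{2m+1})\le4\cdot7^m$.
\end{proposition}

\begin{proof}
Scale so that $\lambda(L)=2$ and $R(L)^2\le2$. We apply Proposition~\ref{prop:crit} twice with $d=3$. Since $|(3+\omega)z|^2=7|z|^2$, the sublattice $(3+\omega)L$ has index $7^m$. For $v=(3+\omega)z\ne0$ take $u=z$. By \eqref{eq:vor},
\[
\ip{v-2t}z\ge\tfrac52|z|^2-|z|^2\ge3|z|,
\]
which proves the first bound.

For the second, take the orthogonal sums $\Lambda=L\oplus\Z$ and $\Lambda'=(3+\omega)L\oplus4\Z$. Then $R(\Lambda)^2\le2+\frac14=(d/2)^2$. Let $v=((3+\omega)z,4j)\ne0$. If $z\ne0$, then $u=(z,0)$ works as before. If $z=0$, then $u=(0,j)$ gives $\ip{v-2t}u\ge4j^2-j^2\ge3|u|$.
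\end{proof}

\section{Constructions for $n\in\{5,7,9\}$}\label{sec:579}

\subsection{The lattice in dimension five}
We realize $\E^5$ as $\R^6$ modulo the constant vectors, with the inner product
\[
\ip xy=\sum_{i<j}(x_i-x_j)(y_i-y_j)=6\sum_i x_iy_i-\Big(\sum_i x_i\Big)\Big(\sum_i y_i\Big).
\]
Let $\Lambda$ be the image of $\Z^6$, a scaled copy of $A_5^*$, and let $V$ be its Voronoi cell. The first five coordinate vectors form a basis of $\Lambda$. Their Gram matrix is $6I-J$, where $J$ is the all-ones matrix, and has eigenvalues $6,6,6,6,1$. So $\Lambda$ has covolume $36$. Put
\[
S(x)=\sum_{i<j}|x_i-x_j|,\qquad d=\sqrt{35/3}.
\]
It is classical that $V$ is a permutohedron. We need only the easy half of this fact.

\begin{lemma}\label{lem:perm}
For all $t\in V$ and $x\in\E^5$ we have $2\ip tx\le S(x)\le d|x|$.
\end{lemma}

\begin{proof}
Permuting coordinates preserves the inner product, $V$ and $S$, so we may assume $x_1\ge\dots\ge x_6$. Let $z_k\in\Lambda$ consist of $k$ ones followed by $6-k$ zeros. Then $|z_k|^2=k(6-k)$ and $x=\sum_{k=1}^5(x_k-x_{k+1})z_k$ in $\E^5$. By \eqref{eq:vor},
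\[
2\ip tx\le\sum_{k=1}^5k(6-k)(x_k-x_{k+1})=S(x),
\]
since exactly $k(6-k)$ pairs satisfy $i\le k<j$. The sum also equals $\ip rx$ for $r=\frac16(5,3,1,-1,-3,-5)$, and $|r|=d$.
\end{proof}

\subsection{The sublattice and proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F1), Proposition~\ref{prop:eis} applies to $E_6^*$ and $E_8$. It gives $\chi(\E^7)\le4\cdot7^3=1372$ and $\chi(\E^9)\le4\cdot7^4=9604$.

For $n=5$, set
\begin{align*}
g_1&=(4,0,0,2,-1,1), & g_4&=(0,0,0,4,1,3),\\
g_2&=(0,4,0,2,-1,1), & g_5&=(0,0,0,2,1,-3),\\
g_3&=(0,0,4,2,-1,1),
\end{align*}
and let $\Lambda'$ consist of the vectors $v=\frac12\sum k_ig_i$ with $k\in\Z^5$ and $\sum k_i$ even. The $g_i$ are all congruent modulo $2$, so $\Lambda'\subset\Lambda$. Their squared lengths are $96,96,96,92,84$, and they are pairwise orthogonal except that $\ip{g_i}{g_4}=12$ for $i\le3$. Hence
\begin{equation}\label{eq:form}
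|v|^2=24(k_1^2+k_2^2+k_3^2)+23k_4^2+21k_5^2+6k_4(k_1+k_2+k_3).
\end{equation}
This form has determinant $24^3\cdot(23-\frac{27}{24})\cdot21=2520^2$, and the parity condition doubles the covolume. Therefore
\[
|\Lambda/\Lambda'|=2\cdot2520/36=140.
\]

Lemma~\ref{lem:perm} with $x=t$ gives $2R(\Lambda)\le d$. By the same lemma and Proposition~\ref{prop:crit} with $u=v$, it remains to show that
\begin{equation}\label{eq:test}
|v|^2-S(v)\ge d|v|\qquad\text{for all nonzero }v\in\Lambda'.
\end{equation}
Since $S(v)\le d|v|$, this holds whenever $|v|^2\ge4d^2=140/3$. So assume $|v|^2<47$.

Using $6|k_4k_i|\le3k_4^2+3k_i^2$ in \eqref{eq:form}, we get $|v|^2\ge14\sum k_i^2$. The positive even integer $\sum k_i^2$ must then be $2$, that is, $\pm v=\frac12(g_i\pm g_j)$ with $i<j$. For $j\le3$ these vectors have squared length $48$, and $\frac12(g_i+g_4)$ has squared length $53$. The others are listed below, where $i\le3$.
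\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|c|}
\hline
\pm v&\text{coordinates, up to order}&|v|^2&S(v)&(|v|^2-S(v))^2&d^2|v|^2\\
\hline
\frac12(g_i-g_4)&(2,0,0,-1,-1,-1)&41&19&484&478\frac13\\
\frac12(g_i\pm g_5)&(2,2,0,0,0,-1)&45&21&576&525\\
\frac12(g_4\pm g_5)&(3,1,0,0,0,0)&44&18&676&513\frac13\\
\hline
\end{array}
\]
In each row \eqref{eq:test} holds. Thus $\chi(\E^5)\le140$.
\end{proof}

\section{Constructions from the covering-packing ratio}\label{sec:ratio}

\subsection{Turyn's construction and proof of Theorem~\ref{thm:3n}}
Let $L$ be a lattice of rank $m$ in $\E^m$. Let $\sigma$ be a linear map with transpose $\tau$ such that
\begin{equation}\label{eq:sigma}
\sigma L\subset L,\qquad\sigma+\tau=1,\qquad\sigma\tau=2.
\end{equation}
Then $\tau L\subset L$, the two maps commute, and both multiply lengths by $\sqrt2$. Define the injective linear map
\[
\Phi(a,b,c)=(a,\ a+\tau b,\ \sigma a+\tau b+2c)\in\E^{3m}.
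\]
Passing from $L$ to $\Phi(L,L,L)$ is the lattice version of Turyn's construction, in the triangular form given in~\cite[Sect.~2]{Nebe}. Its best known instance is the following, see~\cite{LM,Wilson}.

\begin{itemize}
\item[(F2)] For $E_8$, scaled so that $\lambda^2=2$, there is a map $\sigma$ satisfying \eqref{eq:sigma} such that $\Gamma=\Phi(E_8,E_8,E_8)$ is the Leech lattice, scaled so that $\lambda^2=8$.
\end{itemize}
(In~\cite{Wilson}, $\sigma$ is right multiplication by an octonion, and $\Gamma$ is written as the set of $(x,y,z)\in E_8^3$ with $x\equiv y\equiv z \pmod{\tau E_8}$ and $x+y+z\in\sigma E_8$.)

We bound covering radii by successive rounding, as in~\cite{Babai} and~\cite{ABPR}, but round a whole block of coordinates at each step.

\begin{lemma}\label{lem:round}
Suppose that $R(L)^2\le\rho$ and that for each $1\le k\le m$ there is a sublattice $L_k\subset L$ of rank $k$ with $R(L_k)^2\le2\rho$. Put $U=\Phi(0,L,L)$ and
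\[
T_k=\Phi(0,0,L_k),\qquad T_{m+k}=\Phi(0,L_k,L),\qquad T_{2m+k}=\Phi(L_k,L,L),
\]
so that $T_n$ has rank $n$, and $T_n\subset U$ for $n\le2m$. Then
\[
R(T_n)^2\le8\rho\quad(1\le n\le3m),\qquad R(U)^2\le6\rho,\qquad\lambda(U)\ge2\lambda(L).
\]
\end{lemma}

\begin{proof}
Let $\Phi(A,B,C)$ be one of these lattices and let $(x,y,z)$ lie in its span. Choose in turn $a\in A$ nearest to $x$, then $\tau b\in\tau B$ nearest to $y-a$, and then $2c\in2C$ nearest to $z-\sigma a-\tau b$. Each target lies in the span of the lattice to which it is rounded, because every entry of $(A,B,C)$ after the first nonzero one is $L$. Hence
\[
R(\Phi(A,B,C))^2\le R(A)^2+2R(B)^2+4R(C)^2.
\]
For $T_k$, $T_{m+k}$ and $T_{2m+k}$ the right side is at most $8\rho$, $4\rho+4\rho$ and $2\rho+2\rho+4\rho$, respectively. For $U$ it is at most $2\rho+4\rho$.

Next, $\Phi(0,b,c)=(0,\tau b,\tau(b+\sigma c))$ has squared length $2|b|^2+2|b+\sigma c|^2$. If $b$ and $b+\sigma c$ are both nonzero, this is at least $4\lambda(L)^2$. If exactly one of them vanishes, it equals $4|c|^2$ with $c\ne0$.
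\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3n}]
By Proposition~\ref{prop:3n}, we need a lattice with $R\le\lambda$ in each rank $n\le49$.

For $k\le8$, the lattice $E_8$ contains $D_k=\{x\in\Z^k:\sum x_i\text{ even}\}$, and $R(D_k)^2\le2$. Indeed, round every coordinate of a point to a nearest integer. If the sum is odd, round a coordinate with the largest error $\delta\le\frac12$ the other way. The squared error is at most $7\delta^2+(1-\delta)^2\le2$.

Since $R(E_8)=1$ by (F1), Lemma~\ref{lem:round} applies with $L=E_8$, $L_k=D_k$ and $\rho=1$. It gives sublattices of $\Gamma$ of every rank $n\le24$ with $R^2\le8$. By (F2), they have $\lambda^2\ge8$.

Now $R(\Gamma)^2=4$ by (F1). The map $\sigma$, acting on each of the three components, commutes with $\Phi$ and so satisfies \eqref{eq:sigma} for $\Gamma$. Thus Lemma~\ref{lem:round} applies again, with $L=\Gamma$, $\rho=4$ and the sublattices just found. For every $n\le48$ it gives $R(T_n)^2\le32\le\lambda(U)^2\le\lambda(T_n)^2$. Finally, $U\oplus\sqrt{32}\,\Z$ has rank $49$ and satisfies $R^2\le24+8\le\lambda^2$.
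\end{proof}

\begin{remark}\label{rem:all}
With two further results, one of them computer assisted, this argument gives $\chi(\E^n)\le3^n$ for \emph{every} $n$. Nebe~\cite{Nebe} found a map $\sigma$ satisfying \eqref{eq:sigma} on the Leech lattice $L$ for which $\lambda(\Phi(L,L,L))=2\lambda(L)$. If we use her map in the second application of Lemma~\ref{lem:round}, then $R(T_n)^2\le32\le\lambda(T_n)^2$ for all $n\le72$.

Davies~\cite[Theorem~1]{Davies} proved $\chi(\E^n)\le41n\log n\,(3\sqrt3/2)^n$ for $n\ge2$. This is at most $3^n$ when $41n\log n\le(4/3)^{n/2}$. At $n=73$ the left side is below $13000$ and the right side is above $36000$. From then on, increasing $n$ by one multiplies the left side by at most $(1+1/n)^2<\sqrt{4/3}$.
\end{remark}

\subsection{Eisenstein lattices and proof of Theorem~\ref{thm:even}}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Apply the first bound of Proposition~\ref{prop:eis} to the five lattices in (F1).
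\end{proof}

\section{Open questions}\label{sec:open}

\begin{openquestion}
Can the bounds $132$, $1029$ and $7203$ of~\cite{IG} also be proved by hand?
\end{openquestion}

The lattices behind these bounds were found numerically, and we have no analogue of Lemma~\ref{lem:perm} for them.

\begin{openquestion}
Is there a single short argument that gives $\chi(\E^n)\le3^n$ for all $n$, in place of the two ranges in Remark~\ref{rem:all}?
\end{openquestion}

\end{document}
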